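\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),font=\upshape}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}

\title{Cross $t$-intersecting families of arbitrary uniformities}
\author{Claude}
\date{Autonomous unpublished manuscript}

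\begin{document}

\maketitle

\begin{abstract}
Let $\cA$ and $\cB$ be cross $t$-intersecting families of $k$-subsets and $\ell$-subsets of $[n]$. For $t\ge2$, the maximum of $|\cA||\cB|$ has been known essentially only when $n$ is so large that two stars are optimal. Hirschorn conjectured that the maximum is always attained by two threshold families on a common set.

With $s=n-k-\ell+t$, we prove that every extremal pair has this form whenever $(t-1)(s-1)\ge 40\,\frac{k(n-k)+\ell(n-\ell)}{n-1}$. This solves the problem exactly for all but a fraction $O(n^{-1}\log n)$ of the triples $(k,\ell,t)$. The constant $40$ cannot be replaced by an arbitrarily small one, even for $\ell=k-1$. In the remaining range, we prove the conjecture asymptotically as $\min\{s,t\}\to\infty$. We also show that threshold pairs maximize every size function of finite cross-degree, in a range of $n$ that does not depend on $t$.
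\end{abstract}

\section{Introduction}

Families $\cA\subseteq\binom{[n]}{k}$ and $\cB\subseteq\binom{[n]}{\ell}$ are called {\em cross $t$-intersecting} when every member of $\cA$ shares at least $t$ elements with every member of $\cB$. Under the restriction $\cA=\cB$, the largest size was found by Erd\H{o}s--Ko--Rado \cite{EKR61} for large $n$, and by Ahlswede--Khachatrian \cite{AK97} for all $n$. The corresponding problem for two families is to maximize $|\cA||\cB|$.

Pyber \cite{Pyb86} and Matsumoto--Tokushige \cite{MT89} solved this problem for $t=1$ and $n\ge2\max\{k,\ell\}$. For $k=\ell$, Tokushige \cite{Tok13} conjectured that two equal $t$-stars are optimal when $n\ge(t+1)(k-t+1)$. After work of Frankl--Lee--Siggers--Tokushige \cite{FLST14}, this was proved by Zhang--Wu \cite{ZW24} for $t\ge3$ and by Tanaka--Tokushige \cite{TT25} for $t=2$. Further theorems on the optimality of stars, including versions for different uniformities and for biased measures, are in \cite{Bor16, WF26, X26}. Beyond the range of stars, Lee--Siggers--Tokushige \cite{LST17, LST19} treated two families with a common bias of order $1/t$, for large $t$. These results do not reach the typical situation, in which $t$ is large compared with $n/k$. Frankl--Tokushige posed the problem for arbitrary uniformities and biases, see \cite[Section~6]{CLL26}.

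The natural candidates for the extremal pairs are the following.

\begin{definition}
For $M\subseteq[n]$, let $\cT_k(M,i):=\{A\in\binom{[n]}{k}: |A\cap M|\ge i\}$. A {\em threshold pair} is a pair $(\cT_k(M,i),\cT_\ell(M,j))$ with $i+j=|M|+t$.
\end{definition}

In 2008, Hirschorn \cite{Hir08} conjectured that some threshold pair always maximizes the product. Bulgakov--Kozachinskiy--Vyalyi \cite{BKV} proved this up to a factor polynomial in $n$, and found that the exact statement has exceptions. In this paper, we show that the exceptions are confined to a thin range of parameters. Put
\[
 s:=n-k-\ell+t,\qquad V:=\frac{k(n-k)+\ell(n-\ell)}{n-1}.
\]
Note that $|A\cap B|\ge t$ holds if and only if $A\cup B$ misses at least $s$ points. We always assume that $2\le t\le\min\{k,\ell\}$ and $s\ge2$.

\begin{theorem}\label{thm:main}
Suppose that $(t-1)(s-1)\ge 40V$. Then every pair of cross $t$-intersecting families $\cA\subseteq\binom{[n]}{k}$ and $\cB\subseteq\binom{[n]}{\ell}$ that maximizes $|\cA||\cB|$ is a threshold pair.
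\end{theorem}

We call $st=O(V)$ the {\em central range}, because the central limit theorem governs the sizes there. In this range the conjecture holds asymptotically, but not exactly. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm:central}
The following statements hold.
\begin{enumerate}
\item\label{itm:asymptotic} Along every sequence of parameters with $\min\{s,t\}\to\infty$, the maximum of $|\cA||\cB|$ is $1+o(1)$ times its maximum over threshold pairs. If also $st=O(V)$, then both maxima equal
\[
 \left(\Phi\bigl(-\sqrt{2st/V}\bigr)^2+o(1)\right)\binom nk\binom n\ell .
\]
\item\label{itm:sharp} Let $\varepsilon>0$ be a sufficiently small constant, and let $n=2k-1$, $\ell=k-1$ and $t=\lfloor\varepsilon\sqrt n\rfloor$. For all large $k$, no threshold pair maximizes $|\cA||\cB|$.
\end{enumerate}
\end{theorem}

In \ref{itm:sharp}, we have $(t-1)(s-1)\sim2\varepsilon^2V$. Hence the hypothesis of Theorem~\ref{thm:main} has the right order of magnitude. We do not determine the exact maximum when this hypothesis fails, except in the range of Theorem~\ref{thm:size} below.

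Our starting point is the work of Xiang--Zhang \cite{XZ26} on general size functions. Following them, we say that a twice continuously differentiable function $f(x,y)$ of two positive variables has {\em cross-degree at most $c$} if
\[
 f_x,f_y>0,\qquad f_{xx},f_{xy},f_{yy}\ge0,\qquad cf_x\ge yf_{xy},\qquad cf_y\ge xf_{xy}.
\]
Both the sum and the product have cross-degree at most $1$. For $t=1$, $k=\ell$ and $n\ge(k-1)(c+2)+3$, it is shown in \cite{XZ26} that such a function is maximized only by threshold pairs. We obtain this conclusion for all $t\ge2$ and all uniformities. Our bound on $n$ grows faster with $c$, but it does not grow with $t$.

\begin{theorem}\label{thm:size}
Let $f$ have cross-degree at most $c$, where $c\ge1$. Suppose that
\[
 s-1\ge\frac12\left(\frac{10c}{3}\right)^c(k+\ell-2t+2).
\]
Then every pair that maximizes $f(|\cA|,|\cB|)$ among nonempty cross $t$-intersecting families $\cA\subseteq\binom{[n]}{k}$ and $\cB\subseteq\binom{[n]}{\ell}$ is a threshold pair.
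\end{theorem}

\subsection{Applications and examples}

\begin{example}
We have $V\le k+\ell$ and $V\le(n+2)/2$. Hence all pairs with maximum product are threshold pairs in each of the following cases:
\[
 n\ge\Bigl(1+\frac{40}{t-1}\Bigr)(k+\ell);\qquad \min\{s,t\}\ge5\sqrt n;\qquad n\ge\frac83(k+\ell).
\]
The first two cases follow from Theorem~\ref{thm:main}, and the third from Theorem~\ref{thm:size}. For given $n$, only $O(n\log n)$ pairs $(s,t)$ satisfy $(t-1)(s-1)<20(n+2)$. So Theorem~\ref{thm:main} applies to all but $O(n^2\log n)$ of the $\Theta(n^3)$ triples $(k,\ell,t)$.
\end{example}

\begin{example}
Let $\cA,\cC\subseteq\binom{[n]}{k}$ be at distance at least $t$ in the Johnson graph, where $2\le t\le\min\{k,n-k\}$. Then $\cA$ and the family of complements of the members of $\cC$ are cross $t$-intersecting, with $\ell=n-k$ and $s=t$. If $(t-1)^2\ge80k(n-k)/(n-1)$, then $|\cA||\cC|$ is therefore maximized only by pairs of the form $\cA=\{A:|A\cap M|\ge i\}$ and $\cC=\{C:|C\cap M|\le i-t\}$.
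\end{example}

A standard limiting argument, as in \cite{DS05}, gives a theorem for two different biases. Write $\mu_p$ for the $p$-biased measure on $2^{[N]}$.

\begin{corollary}
Let $p,q\in(0,1)$ satisfy $(t-1)(1-p-q)>40\bigl(p(1-p)+q(1-q)\bigr)$. If $\cA,\cB\subseteq2^{[N]}$ are cross $t$-intersecting, then
\[
 \mu_p(\cA)\mu_q(\cB)\le\max_{i+j=m+t}\PP(\Bin(m,p)\ge i)\,\PP(\Bin(m,q)\ge j).
\]
\end{corollary}

\begin{proof}
Let $n\to\infty$, $k=\lfloor pn\rfloor$ and $\ell=\lfloor qn\rfloor$. The $k$-sets whose trace on $[N]$ lies in $\cA$ and the $\ell$-sets whose trace lies in $\cB$ are cross $t$-intersecting. Their densities tend to $\mu_p(\cA)$ and $\mu_q(\cB)$, and Theorem~\ref{thm:main} applies for large $n$. Since $p+q<1$, Chebyshev's inequality shows that the product of the densities of a threshold pair is $O(1/|M|)$. For two $t$-stars this product tends to $(pq)^t$. So $|M|$ is bounded for the optimal threshold pairs, and we may pass to a subsequence on which $(|M|,i,j)$ is constant.
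\end{proof}

\subsection{Main ideas}

A left-shifted pair can be modified at the last coordinate $m$ on which it depends. This operation comes from the generating family method \cite{AK97}. Zhang--Wu \cite{ZW24} used it for cross $t$-intersecting families, together with the normalized matching property. Xiang--Zhang \cite{XZ26} called such modifications mutations, and compared two opposite mutations at a hinge for general size functions. Section~\ref{sec:mutations} adapts these arguments to two uniformities.

Complementation exchanges $t$ and $s$. It produces a second hinge, at the first coordinate where the symmetry of the pair breaks down. The mutations there correspond to the pushing-pulling operation of Ahlswede--Khachatrian \cite{AK99}. For a single family, the two operations were used together by Filmus \cite{Fil17}. For two families, they need not improve a pair that is not a threshold pair, and our contribution is a way past this obstacle.

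For a maximum pair, each hinge gives a lower bound on the proportion of a layer that it occupies. Neither bound is useful alone, since the position of the hinge is unknown. An identity for hypergeometric tails shows that the positions cancel when the bounds are added. Consequently, both hinges fill almost all of their layers. On the other hand, a coupling argument shows that two such hinges can coexist only in a threshold pair, see Proposition~\ref{prop:clash}. In the central range, we apply the same mutations to a size function built from $\Phi^{-1}$.

Sections~\ref{sec:shifting}--\ref{sec:two} develop these tools. Theorems~\ref{thm:main} and~\ref{thm:size} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:central} in Section~\ref{sec:central}.

\subsection*{Notation}

Let $\tau:=t-1$ and $\sigma:=s-1$. Put $v_A:=k(n-k)/(n-1)$ and $v_B:=\ell(n-\ell)/(n-1)$, so that $V=v_A+v_B$. We write $[a,b]$ for an interval of integers. From now on, a {\em pair} consists of nonempty cross $t$-intersecting families $\cA\subseteq\binom{[n]}k$ and $\cB\subseteq\binom{[n]}\ell$. Their densities in these layers are $\mu_A$ and $\mu_B$. By considering a uniformly random choice of $A$ and $B$ with $|A\cap B|=t-1$, we see that
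\begin{equation}\label{eq:sum}
 \mu_A+\mu_B\le1.
\end{equation}
A pair is {\em maximal} if no set can be added to either family. In a maximal pair each family determines the other, so the two are invariant under the same permutations of $[n]$. For a strictly increasing function $f$, a pair is {\em $f$-maximum} if it maximizes $f(|\cA|,|\cB|)$. Such a pair is maximal.

\section{Shifting and duality}\label{sec:shifting}

Here we reduce the theorems to left-shifted pairs and introduce the dual of a pair.

For distinct $p,q\in[n]$, the {\em shift} from $q$ to $p$ replaces $q$ by $p$ in each member that contains $q$ but not $p$, unless the resulting set is already in the family. A family is {\em left-shifted} if it is unchanged by all shifts with $p<q$. Shifting both families of a pair preserves their sizes and the cross $t$-intersection property, and finitely many shifts make them left-shifted \cite{Fra87}. The next two lemmas follow standard arguments, see \cite{Fra87, FLST14}.

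\begin{lemma}\label{lem:walk}
Let $(\cA,\cB)$ be a left-shifted pair, and let $A\in\cA$ and $B\in\cB$. Then $S_r:=|A\cap[r]|+|B\cap[r]|-r$ is at least $t$ for some $r\in[n]$.
\end{lemma}

\begin{proof}
Take a counterexample in which the sum of the elements of $A$ is smallest. Let $q$ be the $t$-th smallest element of $A\cap B$. As $S_q<t$, there is a largest $p<q$ outside $A\cup B$. Then $S_r\le S_q-1$ for $p\le r<q$. Replacing $q$ by $p$ in $A$ raises exactly these values by one, and so gives a smaller counterexample.
\end{proof}

\begin{lemma}\label{lem:unshift}
If every left-shifted $f$-maximum pair is a threshold pair, then so is every $f$-maximum pair.
\end{lemma}

\begin{proof}
It is enough to reverse one shift. Suppose that the shift from $q$ to $p$ takes an $f$-maximum pair $(\cA,\cB)$ to a different pair $(\cT_k(M,i),\cT_\ell(M,j))$, where $i+j=|M|+t$. Then $p\in M$ and $q\notin M$. Consider the sets $A_0,B_0\subseteq[n]\setminus\{p,q\}$ with
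\[
 |A_0|=k-1,\quad |A_0\cap M|=i-1,\quad |B_0|=\ell-1,\quad |B_0\cap M|=j-1.
\]
Sets of both kinds exist, because the threshold pair is maximal and is not invariant under the transposition of $p$ and $q$. Each $A_0$ is extended to a member of $\cA$ by exactly one of $p$ and $q$, and likewise for $B_0$ and $\cB$. The shift affects no other sets.

Join $A_0$ to $B_0$ if they cover $M\setminus\{p\}$ and are disjoint outside $M$. Then $|A_0\cap B_0|=t-1$, so they are extended by the same element. After complementing one side, the condition inside $M$ defines the inclusion graph between two layers at distance $t-1$. The condition outside $M$ defines the inclusion graph between two layers at distance $s-1$. Both graphs are connected and bipartite. Walks of even length in them can be padded to a common length, so the graph on the sets $A_0$ and $B_0$ is connected. Hence the same element is used throughout, and it must be $q$. Thus $(\cA,\cB)$ is a threshold pair on $(M\setminus\{p\})\cup\{q\}$.
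\end{proof}

For $A\subseteq[n]$, let $A^*:=\{n+1-p: p\in[n]\setminus A\}$. Then $|A^*\cap B^*|=|A\cap B|-t+s$. So this map turns a pair into a {\em dual pair} of the same sizes, with $(k,\ell,t,s)$ replaced by $(n-k,n-\ell,s,t)$. Duality preserves $v_A$ and $v_B$. It also preserves the properties of being left-shifted, maximal, $f$-maximum, or a threshold pair. A star marks the value of any quantity for the dual pair.

\section{Mutations of cross $t$-intersecting families}\label{sec:mutations}

This section attaches a hinge to each left-shifted maximal pair and estimates its size. We fix such a pair $(\cA,\cB)$.

The {\em extent} $m$ is the least nonnegative integer such that both families are invariant under all permutations of $[m+1,n]$. By \eqref{eq:sum}, we have $1\le m\le n-1$. Put $x:=m/n$. For $X\subseteq[m]$, let $\langle X\rangle_k$ be the family of $k$-sets $A$ with $A\cap[m]=X$. It is either contained in $\cA$ or disjoint from $\cA$.

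\begin{definition}
A set $X\subseteq[m-1]$ is {\em critical for $\cA$} if $\langle X\cup\{m\}\rangle_k$ and $\langle X\rangle_k$ are both nonempty, the first is contained in $\cA$, and the second is not. Critical sets for $\cB$ are defined with $\ell$ in place of $k$. Let $\cX_i$ be the family of critical $(i-1)$-sets for $\cA$, and $\cY_j$ the family of critical $(j-1)$-sets for $\cB$. A {\em hinge} is a choice of integers $i,j\ge t$ with $i+j=m+t$ such that $\cX_i$ and $\cY_j$ are nonempty.
\end{definition}

\begin{lemma}\label{lem:partner}
Let $X\in\cX_i$, $A\in\langle X\rangle_k$ and $B\in\cB$ satisfy $|A\cap B|<t$. Then $m\in B$, and $Y:=B\cap[m-1]$ satisfies $Y\in\cY_{m+t-i}$ and $|X\cap Y|=t-1$. The same holds with the two families exchanged. In particular, a hinge exists.
\end{lemma}

\begin{proof}
The set $A$ has an element $q>m$, and for each such $q$ the set $A':=(A\setminus\{q\})\cup\{m\}$ lies in $\cA$. Since $|A'\cap B|\ge t$, we get $m\in B$, $q\notin B$ and $|A\cap B|=t-1$. Hence $|X\cap Y|=t-1$. If some $p<m$ were outside $X\cup Y$, then $(B\setminus\{m\})\cup\{p\}\in\cB$ would meet $A'$ in only $t-1$ elements. So $X\cup Y=[m-1]$ and $|Y|=m+t-i-1$. The set $(B\setminus\{m\})\cup\{q\}$ meets $A'$ in $t-1$ elements, so it is not in $\cB$. Thus $Y$ is critical.

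By the minimality of $m$, the families are not invariant under the transposition of $m$ and $m+1$. Since $\cA$ is left-shifted, it has a critical set $X$. By maximality, there are $A$ and $B$ as in the statement, and they give a hinge.
\end{proof}

Fix a hinge $(i,j)$, and put $a:=k-i+1$ and $b:=\ell-j+1$. These integers are positive, and
\begin{equation}\label{eq:ab}
 n-m-k+i=\sigma+b,\qquad n-m-\ell+j=\sigma+a,\qquad \sigma+a+b=n-m+1.
\end{equation}
Define
\[
 \alpha:=\frac{|\cX_i|\binom{n-m}{k-i}}{|\cA|},\quad
 \beta:=\frac{|\cY_j|\binom{n-m}{\ell-j}}{|\cB|},\quad
 \rho_A:=\frac{|\cX_i|}{\binom{m-1}{i-1}},\quad
 \rho_B:=\frac{|\cY_j|}{\binom{m-1}{j-1}}.
\]
Thus $\alpha$ and $\beta$ measure the hinge against the two families, while $\rho_A$ and $\rho_B$ measure it against full layers.

The first {\em mutation} adds $\langle X\rangle_k$ to $\cA$ for all $X\in\cX_i$, and removes $\langle Y\cup\{m\}\rangle_\ell$ from $\cB$ for all $Y\in\cY_j$. The second mutation does the same with the roles exchanged. By Lemma~\ref{lem:partner}, both give cross $t$-intersecting families. By \eqref{eq:ab}, their sizes are
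\begin{equation}\label{eq:mutations}
 \Bigl(\bigl(1+\tfrac{\sigma+b}{a}\alpha\bigr)|\cA|,\ (1-\beta)|\cB|\Bigr)
 \quad\text{and}\quad
 \Bigl((1-\alpha)|\cA|,\ \bigl(1+\tfrac{\sigma+a}{b}\beta\bigr)|\cB|\Bigr).
\end{equation}

\begin{lemma}\label{lem:upper}
The following statements and their analogues for $\cB$ hold.
\begin{enumerate}
\item\label{itm:lym} $|\cA|\ge\rho_A|\cT_k([m],i)|$ and $\alpha\le i/m$.
\item\label{itm:cov} For a uniformly random $k$-set $A$ and $H:=|A\cap[m]|$, we have
\[
 x(\sigma+b)\,\alpha\mu_A\le\E\bigl[(H-kx)\mathbf 1_{A\in\cA}\bigr].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{itm:lym} Suppose that $A\in\cT_k([m],i)$ contains some $X\in\cX_i$. A set with the same trace on $[m]$ as $A$ can be obtained from a member of $\langle X\cup\{m\}\rangle_k$ by moving elements to the left. Hence $A\in\cA$. For each $r\ge i-1$, double counting shows that a proportion at least $\rho_A$ of the $r$-subsets of $[m-1]$ contain a member of $\cX_i$. This gives the first inequality. The second follows from $|\cT_k([m],i)|\ge\binom mi\binom{n-m}{k-i}$.

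\ref{itm:cov} The numbers $d_p:=\PP(p\in A,\ A\in\cA)$ are nonincreasing in $p$. So the expectation equals
\[
 \frac1n\sum_{p\le m<q}(d_p-d_q)\ge x(n-m)(d_m-d_{m+1}).
\]
Here $d_m-d_{m+1}$ is the probability that $A$ is in $\cA$, contains $m$ but not $m+1$, and leaves $\cA$ when $m$ is replaced by $m+1$. By \eqref{eq:ab}, a proportion $(\sigma+b)/(n-m)$ of the sets counted by $\alpha$ have this property.
\end{proof}

We now fix a hinge $(i^*,j^*)$ of the dual pair as well.

\begin{lemma}\label{lem:overlap}
We have $m+m^*\ge n$. If $m+m^*=n$, then $(\cA,\cB)$ is a threshold pair. If $m+m^*>n$, then $\alpha+\alpha^*\le1$ and $\beta+\beta^*\le1$.
\end{lemma}

\begin{proof}
Both families are invariant under the permutations of $[n-m^*]$ and under those of $[m+1,n]$. If $m+m^*<n$, these generate all permutations of $[n]$, which contradicts \eqref{eq:sum}. If $m+m^*=n$, membership depends only on the size of the trace on $[m]$. As the families are left-shifted, the hinge then shows that $\cA=\cT_k([m],i)$ and $\cB=\cT_\ell([m],j)$.

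In the last case, $z:=n+1-m^*\le m$. A proportion at least $\alpha$ of the members of $\cA$ contain $m$, and at least as many contain $z$. By duality, a proportion at least $\alpha^*$ avoid $z$. The same argument applies to $\cB$.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $f$ have cross-degree at most $c$, where $c\ge1$. If $(\cA,\cB)$ is $f$-maximum and is not a threshold pair, then
\[
 (1-\alpha)^c\le\frac{b}{\sigma+b}\qquad\text{and}\qquad(1-\beta)^c\le\frac{a}{\sigma+a}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:overlap}, we have $\alpha,\beta<1$. So both mutations are pairs, and neither increases $f$. For the product, \eqref{eq:mutations} turns this into
\[
 \frac1\beta\le1+\frac{a}{\sigma+b}\cdot\frac1\alpha,\qquad
 \frac1\alpha\le1+\frac{b}{\sigma+a}\cdot\frac1\beta .
\]
Substituting each inequality into the other gives $\alpha\ge\sigma/(\sigma+b)$ and $\beta\ge\sigma/(\sigma+a)$. This is the claim for $c=1$.

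For general $f$, we use \cite[Lemma~2.3]{XZ26}. It concerns positive numbers with $u>a_2$, $v>b_1$ and $a_1b_2>a_2b_1$, and states that if $f(u,v)$ is at least $f(u+a_1,v-b_1)$ and at least $f(u-a_2,v+b_2)$, then
\[
 \Bigl(1-\frac{a_2}{u}\Bigr)^c\le\frac{b_1(a_1+a_2)}{a_1(b_1+b_2)},\qquad
 \Bigl(1-\frac{b_1}{v}\Bigr)^c\le\frac{a_2(b_1+b_2)}{b_2(a_1+a_2)}.
\]
In \eqref{eq:mutations}, we have $a_1/a_2=(\sigma+b)/a$ and $b_2/b_1=(\sigma+a)/b$, and the claim follows.
\end{proof}

\section{Hypergeometric distributions}\label{sec:hyper}

We need two facts about $H:=|A\cap[m]|$, where $A$ is a uniformly random $k$-subset of $[n]$. Recall that $H$ has a log-concave distribution, with mean $kx$ and variance $v_Ax(1-x)$, where $x=m/n$.

\begin{lemma}\label{lem:tail}
Let $i\ge1$ satisfy $\PP(H\ge i)>0$. Put $g:=\E[H-kx\mid H\ge i]$ and $e:=\E[H-i\mid H\ge i]$. Then
\[
 g\,|\cT_k([m],i)|=x(n-m-k+i)\binom{m-1}{i-1}\binom{n-m}{k-i}
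 \qquad\text{and}\qquad ge\le\Var H.
\]
\end{lemma}

\begin{proof}
Let $N_r:=\binom mr\binom{n-m}{k-r}$ and $u_r:=N_r\,r(n-m-k+r)/n$. Then
\[
 u_{r+1}=N_r(m-r)(k-r)/n,\qquad u_r-u_{r+1}=N_r(r-kx).
\]
Summing the second equation over $r\ge i$ gives the identity. Multiplying it by $r-i$ before summing gives
\[
 \E[(H-i)(H-kx)\mid H\ge i]=\E[(m-H)(k-H)/n\mid H\ge i].
\]
The left side equals $ge+\Var(H\mid H\ge i)$. The function $(m-r)(k-r)$ is nonincreasing on the support of $H$, so the right side is at most $\E[(m-H)(k-H)/n]$. This is $\Var H$, by the same equation with $i=0$.
\end{proof}

The second fact is a discrete form of Gr\"unbaum's inequality.

\begin{lemma}\label{lem:third}
Let $Z$ have a log-concave distribution on a finite interval of integers, and let $\Delta$ be an integer. If $\E Z\ge\Delta-\frac12$, then $\PP(Z\ge\Delta)\ge\frac13$. If $\E Z\le\Delta-\frac12$, then $\PP(Z<\Delta)\ge\frac13$.
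\end{lemma}

\begin{proof}
By translation and reflection, it suffices to prove the first statement for $\Delta=0$. The tail $G(r):=\PP(Z\ge r)$ is log-concave, and $G(0)>0$. So $G(r)\le G(0)q^r$ for all integers $r$, where $q:=G(0)/G(-1)$. Suppose that $G(0)<\frac13$. Then $q<1$, because $G(r)=1$ for small $r$. For every integer $N\ge0$,
\[
 \E Z\le\sum_{r\ge-N}G(r)-N-1<\frac{1}{3q^N(1-q)}-N-1.
\]
This contradicts $\E Z\ge-\frac12$ as soon as $(N+\frac12)q^N(1-q)\ge\frac13$.

If $q\le\frac13$, take $N=0$. Otherwise, take $N\ge1$ with $q_N\le q\le q_{N+1}$, where $q_N:=\frac{2N-1}{2N+1}$. The function $(N+\frac12)q^N(1-q)$ is log-concave in $q$, and its values at these endpoints are $q_N^N$ and $q_{N+1}^{N+1}$. Both are at least $\frac13$, since $q_N^N=\exp(-2N\operatorname{artanh}\frac1{2N})$ increases with $N$.
\end{proof}

\section{Pairs with two hinges}\label{sec:two}

We show that the hinge of a pair and the hinge of its dual cannot both be nearly full, unless $m+m^*=n$. We keep the notation of Section~\ref{sec:mutations}, and put
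\[
 \lambda_A:=\frac{i-1}{m-1},\qquad\lambda_B:=\frac{j-1}{m-1}.
\]
These are defined because $m\ge i\ge2$. Since $i+j=m+t$, we have $\lambda_A+\lambda_B\ge1$, and dually $\lambda_A^*+\lambda_B^*\ge1$.

\begin{proposition}\label{prop:clash}
Suppose that $m+m^*>n$, $\lambda_A+\lambda_A^*\ge1$ and $\lambda_B+\lambda_B^*\ge1$. Then
\[
 \rho_A+\rho_B+\rho_A^*+\rho_B^*\le\frac{11}{3}.
\]
\end{proposition}

\begin{proof}
Let $h:=n-m^*$, $z:=h+1\le m$ and $J:=[z+1,m]$. Put $i':=k-m^*+i^*$ and $j':=\ell-m^*+j^*$. Then $i'+j'=h+t$, because $i^*+j^*=m^*+s$. Let $\Delta:=i-i'$.

Choose $k$-sets $A_1,A_2$ and $\ell$-sets $B_1,B_2$ uniformly at random, subject to
\begin{align*}
 &z\in A_1,\quad |A_1\cap[m]|=i, & &z\notin B_1,\quad |B_1\cap[h]|=j',\\
 &z\notin A_2,\quad |A_2\cap[h]|=i', & &z\in B_2,\quad |B_2\cap[m]|=j.
\end{align*}
A proportion at least $\rho_A$ of the $k$-sets with $m\in A$ and $|A\cap[m]|=i$ lie in $\cA$. Exchanging $z$ and $m$ keeps these members in $\cA$, so $\PP(A_1\in\cA)\ge\rho_A$. Similarly, $\PP(B_2\in\cB)\ge\rho_B$. The dual hinge gives directly $\PP(A_2\in\cA)\ge\rho_A^*$ and $\PP(B_1\in\cB)\ge\rho_B^*$.

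For $\nu=1,2$, let $P_\nu:=|A_\nu\cap J|$ and $Q_\nu:=|J\setminus B_\nu|$. These variables are hypergeometric, with
\[
 \E P_1=\lambda_A|J|,\quad \E Q_1=\lambda_B^*|J|,\quad
 \E P_2=(1-\lambda_A^*)|J|,\quad \E Q_2=(1-\lambda_B)|J|.
\]
The four inequalities on the $\lambda$'s give $\min\{\E P_1,\E Q_1\}\ge\max\{\E P_2,\E Q_2\}$. By Lemma~\ref{lem:third}, one of the following holds:
\begin{itemize}
\item each of the events $P_1\ge\Delta$ and $Q_1\ge\Delta$ has probability at least $\frac13$;
\item each of the events $P_2<\Delta$ and $Q_2<\Delta$ has probability at least $\frac13$.
\end{itemize}
Take $\nu=1$ in the first case and $\nu=2$ in the second. Condition $A_\nu$ and $B_\nu$ on their respective events.

Consider the numbers $S_r$ of Lemma~\ref{lem:walk} for $A_\nu$ and $B_\nu$. We have $S_0=0$ and $S_n=t-s$, and
\[
\begin{array}{lll}
 S_h=S_z=t-1+\Delta-P_1,\quad & S_m=t-1+\Delta-Q_1\quad & \text{if }\nu=1,\\[2pt]
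 S_h=S_z=t-\Delta+Q_2, & S_m=t-\Delta+P_2 & \text{if }\nu=2.
\end{array}
\]
Under the conditioning, all these values are less than $t$.

We couple the two conditioned sets as follows. First sample $P_\nu$ and $Q_\nu$, which determine the sizes of both sets in the blocks $[h]$, $J$ and $[m+1,n]$. Then order each block uniformly at random. Let $A_\nu$ take an initial segment of this order and $B_\nu$ a final segment. Each set has the required distribution. In every block the two sets are disjoint or cover the block, so $S_r$ is monotone along the block. Hence $S_r<t$ for all $r$. By Lemma~\ref{lem:walk}, we always have $A_\nu\notin\cA$ or $B_\nu\notin\cB$.

Conditioning multiplies probabilities by at most $3$. So $3(1-\rho_A)+3(1-\rho_B^*)\ge1$ if $\nu=1$, and $3(1-\rho_A^*)+3(1-\rho_B)\ge1$ if $\nu=2$. Either inequality proves the proposition.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

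By Lemma~\ref{lem:unshift}, it suffices to consider left-shifted pairs. We begin with Theorem~\ref{thm:size}, which also covers the small values of $s$ and $t$ in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Suppose that a left-shifted $f$-maximum pair is not a threshold pair. Then $m+m^*>n$ by Lemma~\ref{lem:overlap}. Since $a+b\le k+\ell-2t+2$, Lemma~\ref{lem:weights} and concavity give
\[
 \delta:=(1-\alpha)+(1-\beta)\le2\Bigl(\frac{a+b}{2\sigma}\Bigr)^{1/c}\le\frac{3}{5c}.
\]
By Lemma~\ref{lem:upper}\ref{itm:lym}, we have $2-\delta\le(m+t)/m$. Hence $m\le5t/2\le5\tau$.

For the dual pair, Lemma~\ref{lem:weights} and Bernoulli's inequality give $c\alpha^*\ge\tau/(\tau+b^*)$ and $c\beta^*\ge\tau/(\tau+a^*)$. By \eqref{eq:ab}, the two denominators add up to $\tau+n-m^*+1\le\tau+m\le6\tau$. Therefore
\[
 \alpha^*+\beta^*\ge\frac{2}{3c}>\delta,
\]
which contradicts Lemma~\ref{lem:overlap}.
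\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First suppose that $\min\{\sigma,\tau\}\le15$. By duality, we may assume that $\tau\le15$, so that $V\le3\sigma/8$. Since $n-k>\sigma$ and $v_A\le V$, we have $k<3(n-1)/8$. Thus $n-k>5(n-1)/8$, and $k<8v_A/5$. The same holds for $\ell$ and $v_B$. So $k+\ell<3\sigma/5$, and Theorem~\ref{thm:size} applies with $c=1$.

Now let $\sigma,\tau\ge16$. Suppose that a left-shifted pair with maximum product is not a threshold pair. Then $x+x^*>1$ by Lemma~\ref{lem:overlap}. Put
\[
 \gamma:=\sigma x,\qquad\gamma^*:=\tau x^*,\qquad\Gamma:=\gamma+\gamma^*\ge16.
\]
Let $T_A:=|\cT_k([m],i)|$ and $T_B:=|\cT_\ell([m],j)|$. Let $g_A,e_A$ and $g_B,e_B$ be the quantities of Lemma~\ref{lem:tail} for these two threshold families.

Lemma~\ref{lem:weights} gives $\alpha\ge\sigma/(\sigma+b)$. Together with Lemma~\ref{lem:upper}\ref{itm:lym}, Lemma~\ref{lem:tail} and \eqref{eq:ab}, this yields
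\begin{equation}\label{eq:sandwich}
 \rho_AT_A\le|\cA|=\frac{\rho_A}{\alpha}\binom{m-1}{i-1}\binom{n-m}{k-i}\le\rho_AT_A\,\frac{g_A}{\gamma}.
\end{equation}
The same holds for $\cB$. In particular, $g_A,g_B\ge\gamma$. The variance bound of Lemma~\ref{lem:tail} now gives
\begin{equation}\label{eq:excess}
 e_A+e_B\le\frac{Vx(1-x)}{\sigma x}\le\frac{\tau(1-x)}{40}\le\frac{\Gamma}{40}.
\end{equation}
Since $i+j=m+t$ and $k+\ell=n+t-s$, we have
\begin{equation}\label{eq:gap}
 (i-kx)+(j-\ell x)=t(1-x)+sx .
\end{equation}
The right side equals $\tau(1-x)+\sigma x+1$, which is at most $\Gamma+1$. Adding \eqref{eq:excess}, we obtain
\begin{equation}\label{eq:g}
 2\gamma\le g_A+g_B\le\Bigl(1+\frac1{16}+\frac1{40}\Bigr)\Gamma=\frac{87}{80}\,\Gamma .
\end{equation}

The product is maximum, so $|\cA||\cB|\ge T_AT_B$. By \eqref{eq:sandwich} and \eqref{eq:g},
\[
 \rho_A+\rho_B\ge2\sqrt{\rho_A\rho_B}\ge\frac{2\gamma}{\sqrt{g_Ag_B}}\ge\frac{4\gamma}{g_A+g_B}\ge\frac{320}{87}\cdot\frac\gamma\Gamma .
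\]
All these estimates hold for the dual pair, with $\gamma^*$ in place of $\gamma$ and the same $\Gamma$. Hence
\begin{equation}\label{eq:dense}
 \rho_A+\rho_B+\rho_A^*+\rho_B^*\ge\frac{320}{87}>\frac{11}{3}.
\end{equation}

It remains to check the hypotheses of Proposition~\ref{prop:clash}. The dual of \eqref{eq:g} gives $\gamma^*\le\frac{87}{160}\Gamma$, so $\gamma\ge\frac{73}{160}\Gamma$. By \eqref{eq:excess},
\[
 i-kx=g_A-e_A\ge\gamma-\frac{\Gamma}{40}>1,
\]
and therefore $\lambda_A>k/n$. Dually, $\lambda_A^*>(n-k)/n$. Thus $\lambda_A+\lambda_A^*>1$, and in the same way $\lambda_B+\lambda_B^*>1$. Proposition~\ref{prop:clash} now contradicts \eqref{eq:dense}.
\end{proof}

\section{The central range}\label{sec:central}

It remains to prove Theorem~\ref{thm:central}. A hypergeometric variable is distributed as a sum of independent Bernoulli variables \cite{VM82}. So, if its standard deviation is $\omega$, each of its values has probability $O(1/\omega)$, and the central and local limit theorems hold when $\omega\to\infty$. We write $\varphi:=\Phi'$.

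\subsection{The asymptotic maximum}

\begin{proof}[Proof of Theorem~\ref{thm:central}\ref{itm:asymptotic}]
By Theorem~\ref{thm:main}, and by passing to subsequences, we may assume that $\sqrt{2st/V}$ tends to a finite limit $\zeta\ge0$. Then $\max\{s,t\}=o(V)$. Since $v_A-v_B=(k-\ell)(s-t)/(n-1)$, we have $v_A\sim v_B\sim V/2$.

For the lower bound, take $m=\lfloor tn/(s+t)\rfloor$. Both hypergeometric variances are asymptotic to $Vst/(2(s+t)^2)$, which tends to infinity. Choose $i$ and $j$ so that the two terms on the left of \eqref{eq:gap} differ by at most one. Each term is then asymptotic to $st/(s+t)$, which is $\zeta+o(1)$ standard deviations. So both densities of this threshold pair tend to $\Phi(-\zeta)$.

For the upper bound, write $y_A:=\Phi^{-1}(\mu_A)$ and $y_B:=\Phi^{-1}(\mu_B)$. By \eqref{eq:sum}, every pair has $y_A+y_B\le0$. This settles the case $\zeta=0$, so let $\zeta>0$. Fix $\eta>0$, and define the increasing function
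\[
 \psi(\mu):=y-\eta(y^-)^2,\qquad\text{where } y=\Phi^{-1}(\mu)\text{ and } y^-=\max\{-y,0\}.
\]
Then $\psi'=(1+2\eta y^-)/\varphi(y)$ is continuous, and
\begin{equation}\label{eq:curvature}
 \psi''\ge(y-2\eta)(\psi')^2\qquad\text{for }\mu\ne\tfrac12.
\end{equation}
Let $F$ be the maximum of $\psi(\mu_A)+\psi(\mu_B)$ over all pairs. We claim that
\begin{equation}\label{eq:claim}
 \limsup F\le4\eta-\frac{2\zeta}{1+2\sqrt{2\zeta\eta}} .
\end{equation}
This suffices. Indeed, for pairs with maximum product, $y_A$ and $y_B$ are bounded, by the lower bound and \eqref{eq:sum}. Letting $\eta\to0$ in \eqref{eq:claim} gives $y_A+y_B\le-2\zeta+o(1)$ for these pairs. Since $\Phi$ is log-concave, $\mu_A\mu_B\le\Phi(-\zeta)^2+o(1)$.

To prove \eqref{eq:claim}, we may assume that $F\ge-2\zeta$ and that $F$ tends to a limit $F_0\le0$. Take a left-shifted pair attaining $F$. It is maximal, and it satisfies $|y_A|,|y_B|\le\sqrt{2\zeta/\eta}$. As $x+x^*\ge1$, duality allows us to assume that $x\ge t/(s+t)$. Put $\gamma:=\sigma x$ and $\omega^2:=v_Ax(1-x)$. Then
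\begin{equation}\label{eq:gamma}
 \gamma\to\infty,\qquad\frac\gamma\omega\ge\sigma\sqrt{\frac{t}{sv_A}}=\zeta+o(1).
\end{equation}

The mutations \eqref{eq:mutations} change $\mu_A$ by $w_A'$ and by $-w_A$, where $w_A:=\alpha\mu_A$ and $w_A':=w_A(\sigma+b)/a$. Let
\[
 U_A:=\psi(\mu_A+w_A')-\psi(\mu_A),\qquad D_A:=\psi(\mu_A)-\psi(\mu_A-w_A),
\]
and let $L_A:=\psi'(\mu_A)(w_A+w_A')$. Define the corresponding quantities for $\cB$. Lemma~\ref{lem:upper}\ref{itm:cov} gives $\gamma w_A\le\omega$, while $w_A\le\PP(H=i)=O(1/\omega)$. Hence $w_A\to0$, and similarly $w_B\to0$. In particular, the mutations eventually consist of nonempty families, so
\begin{equation}\label{eq:updown}
 U_A\le D_B,\qquad U_B\le D_A .
\end{equation}
It follows that $w_A'$, $w_B'$, $L_A$ and $L_B$ also tend to zero.

Integrating \eqref{eq:curvature} on both sides of $\mu_A$ gives
\[
 \log\frac{U_A}{D_A}\ge\log\frac{\sigma+b}{a}+\bigl(y_A-2\eta-o(1)\bigr)\frac{L_A}{2}.
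\]
Adding the same inequality for $\cB$ and using \eqref{eq:updown}, we get
\begin{multline*}
 0\ge\log\frac{U_AU_B}{D_AD_B}\ge\log\Bigl(\bigl(1+\tfrac\sigma a\bigr)\bigl(1+\tfrac\sigma b\bigr)\Bigr)\\
 +\bigl(y_A-2\eta-o(1)\bigr)\frac{L_A}{2}+\bigl(y_B-2\eta-o(1)\bigr)\frac{L_B}{2}.
\end{multline*}
The last two terms tend to zero. So $\sigma/a\to0$, $\sigma/b\to0$ and $U_AU_B\sim D_AD_B$. By \eqref{eq:updown}, this forces $U_A\sim D_B$ and $U_B\sim D_A$, and hence $L_A\sim L_B$. Let $\kappa:=2\eta-F_0/2>0$. Since $y_A+y_B\ge F$, the last display implies
\[
 \frac{\sigma(a+b)}{ab}\le(\kappa+o(1))L_A=(\kappa+o(1))\,\psi'(\mu_A)\,w_A\,\frac{a+b}{a}.
\]
Multiplying by $xab/(a+b)$ and applying Lemma~\ref{lem:upper}\ref{itm:cov}, we obtain
\[
 \gamma\le(\kappa+o(1))\,\psi'(\mu_A)\,\omega\,\E[Z\mathbf 1_{A\in\cA}],\qquad\text{where }Z:=\frac{H-kx}{\omega}.
\]
In particular, $\omega\to\infty$. By the central limit theorem and $\E Z^2=1$,
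\[
 \E[Z\mathbf 1_{A\in\cA}]\le\E\max\{Z+y_A,0\}-y_A\mu_A=\varphi(y_A)+o(1).
\]
Thus $\gamma/\omega\le\kappa(1+2\eta y_A^-)+o(1)$. By \eqref{eq:gamma}, we conclude that $\zeta\le\kappa(1+2\sqrt{2\zeta\eta})$, which is \eqref{eq:claim}.
\end{proof}

\subsection{Pairs that beat all threshold pairs}

For $n=2k-1$ and $\ell=k-1$, the two densities of a nearly optimal threshold pair differ by about half a layer or more. When $t$ is small compared with $\sqrt n$, part of this difference can be removed at little cost.

\begin{proof}[Proof of Theorem~\ref{thm:central}\ref{itm:sharp}]
Here $s=t$ and $v_A=v_B=k/2$. Let $\varepsilon\le1$. Suppose that, for infinitely many $k$, the product is maximized by a threshold pair $(\cT_k([m],i),\cT_\ell([m],j))$. By \ref{itm:asymptotic}, we have $\mu_A\mu_B\to\Phi(-2\varepsilon)^2$.

Let $\omega^2:=x(1-x)k/2$. By \eqref{eq:gap}, the numbers $i-kx$ and $j-\ell x$ have sum $t$. Since both densities are bounded away from zero, Chebyshev's inequality gives $\omega\to\infty$. Moreover, $t/\omega\sim2\varepsilon/\sqrt{x(1-x)}\ge4\varepsilon$. The central limit theorem and the strict log-concavity of $\Phi$ therefore force
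\[
 x\to\tfrac12,\qquad i-\tfrac m2\sim\tfrac t2,\qquad j-\tfrac m2\sim\tfrac t2.
\]

From now on $k$ is large, and all implied constants are absolute. Let $\pi_r$ and $\pi_r'$ be the probabilities that a random $\ell$-set and a random $k$-set, respectively, have exactly $r$ elements in $[m]$. For $|r-m/2|\le t$, the local limit theorem and the explicit formulas give
\begin{equation}\label{eq:local}
 \pi_r=\Theta(n^{-1/2}),\qquad\frac{\pi_{r+1}}{\pi_r}=1+O\Bigl(\frac tn\Bigr),\qquad\frac{\pi_r'}{\pi_r}=1+O\Bigl(\frac tn\Bigr).
\end{equation}
A random $k$-set is obtained by adding a random element to a random $\ell$-set. Hence
\[
 \mu_A=\sum_{r\ge i}\pi_r+\frac{m-i+1}{k}\,\pi_{i-1},\qquad\mu_B=\sum_{r\ge j}\pi_r .
\]
As $(m-i+1)/k\to\frac12$, there is an absolute constant $c_0>0$ with
\begin{equation}\label{eq:imbalance}
 |\mu_A-\mu_B|\ge c_0\,\frac{|i-j|+1}{\sqrt n}.
\end{equation}
Suppose that $\mu_A<\mu_B$. In the other case, exchange the roles of the two families below.

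Fix $R\subseteq[m]$ of constant size $d\ge1$. Add to $\cA$ all $k$-sets that avoid $R$ and have exactly $i-1$ elements in $[m]$. Remove from $\cB$ all sets that contain $R$ and have exactly $j$ elements in $[m]$. The new families are cross $t$-intersecting. Indeed, a member $B$ of the original family $\cB$ can meet an added set $A$ in fewer than $t$ elements only if $|B\cap[m]|=j$ and $[m]\subseteq A\cup B$, and then $R\subseteq B$.

The densities gained and lost are
\[
 G=\pi_{i-1}'2^{-d}\bigl(1+O(dt/n)\bigr),\qquad L=\pi_j2^{-d}\bigl(1+O(dt/n)\bigr).
\]
By \eqref{eq:local} and \eqref{eq:imbalance}, we can choose $d$ independently of $\varepsilon$ so that $L\le(\mu_B-\mu_A)/2$. Then
\[
 \log\frac{\mu_B-L}{\mu_A}\ge\frac{c_0}{4}\cdot\frac{|i-j|+1}{\sqrt n},
 \qquad
 \Bigl|\log\frac GL\Bigr|=O\Bigl(\varepsilon\,\frac{|i-j|+d}{\sqrt n}\Bigr).
\]
For sufficiently small $\varepsilon$, it follows that $G(\mu_B-L)>L\mu_A$. This says that $(\mu_A+G)(\mu_B-L)>\mu_A\mu_B$, a contradiction.
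\end{proof}

\end{document}
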